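# The image of the algebraic double transfer at odd primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every odd prime $p$ we compute the algebraic double $S^1$-transfer on all comodule primitives of $\mathbb{CP}^\infty\times\mathbb{CP}^\infty$. Its image in the Adams–Novikov 2-line is spanned by those $\beta_s$ for which the base-$p$ digits of $s-1$, read from left to right, are weakly increasing.

## 1. Introduction

Fix an odd prime $p$ and localize at $p$. Let $P_n$ be the group of comodule primitives in $BP_{2n}(\mathbb{CP}^\infty\times\mathbb{CP}^\infty)$. The algebraic double transfer is a homomorphism
$$\tau:P_n\longrightarrow \operatorname{Ext}^{2,2n+4}_{BP_*BP}(BP_*,BP_*).$$
Using $MU$ gives the same map. Let $x,y$ be the classes of the two copies of $\mathbb{CP}^1$. Under the Pontryagin product, $P_n$ consists of the homogeneous $f\in\mathbb Q[x,y]$ of degree $n$ that are *integer-valued*, meaning $f(\mathbb Z_{(p)}^2)\subset\mathbb Z_{(p)}$ (see [BCRS], or Lemma 2).

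**Previous results.** Miller, Ravenel and Wilson [MRW] showed that the target is a direct sum of cyclic groups on generators $\beta_{a/b,c}$. These include the elements $\beta_s=\beta_{s/1,1}$ of order $p$, for $s\ge1$. Johnson and Patterson [JP] found a basis of the source.

Knapp [Kn] began the study of the double transfer. Particular $\beta$-elements were treated in [Ca, BC], and [BC] contains Hilditch's chromatic factorization, later generalized by Imaoka [Im]. For $p\ge5$, Baker [Ba] used $K(2)$ to detect the transfers of a family of primitives derived from Knapp's work.

Powell [Po, Theorems 7.5 and 7.10] expressed the $f$- and $f'$-invariants of $\tau(x^ay^b)$ by Bernoulli numbers, for $p\ge5$. Von Bodecker [vB] gave a cohomological formula for the $f$-invariant of a double transfer. Such formulas give representatives in a quotient of a ring of divided congruences. They leave open which Ext class a general primitive maps to, and whether that class is zero. To my knowledge the image of $\tau$ has not been determined at any prime.

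**The new result.** If $n=(p+1)i$ and $f\in P_n$, put
$$\ell(f)=p^i\,i!\cdot(\text{coefficient of }x^{pi}y^i\text{ in }f)\pmod p .$$
Lemma 4 shows that this is a well-defined surjection $P_n\to\mathbb F_p$. Sign conventions are fixed in §2.

> **Theorem.** Let $p$ be an odd prime and $f\in P_n$.
>
> 1. $\tau(f)=0$ unless $n=(p+1)i$ with $i=(p-1)s-1$ for some $s\ge1$.
> 2. In that degree,
> $$\tau(f)=(-1)^s\binom{ps-1}{s-1}\,\ell(f)\,\beta_s .$$
> 3. The image of $\tau$ is the $\mathbb F_p$-vector space with basis those $\beta_s$ for which the base-$p$ expansion $s-1=\sum a_jp^j$ satisfies $a_0\ge a_1\ge a_2\ge\cdots$.

Part 3 follows from parts 1 and 2, since Lucas's theorem gives
$$\binom{ps-1}{s-1}\equiv\binom{p-1}{a_0}\binom{a_0}{a_1}\binom{a_1}{a_2}\cdots\pmod p. \tag{1}$$

Thus no $\beta_{a/b,c}$ with $b>1$ lies in the image, every $\beta_{p^r}$ does, and exactly $\binom{r+p-1}{p-1}$ of $\beta_1,\dots,\beta_{p^r}$ do. For $p=3$ the list begins $s=1,2,3,5,6,9,14,15,18,27$. For $p\ge5$ the theorem evaluates the invariants studied by Powell on every primitive, as explicit multiples of those of $\beta_s$.

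> **Corollary.** Let $M^{2n}$ be a closed framed manifold with two complex line bundles having Chern classes $c,c'$. The class of the associated framed torus bundle on the $p$-local Adams–Novikov 2-line is zero unless $n$ is as in part 1. In that case it is
> $$\pm\binom{ps-1}{s-1}\frac{\langle c^{pi}c'^{\,i},[M]\rangle}{i!}\,\beta_s .$$

Indeed, $M$ defines the primitive $f=\sum\langle c^ac'^b,[M]\rangle x^ay^b/(a!\,b!)$. The class in question is $\pm\tau(f)$ by the geometric boundary theorem [Ra, 2.3.4], and $(pi)!/(p^ii!)\equiv\pm1 \pmod p$.

What is new is the formula for all primitives and the resulting exact image. I rely on later accounts for the scope of [Kn, Ca, BC, Ba], and claim no novelty for individual cases found there. I do not treat $p=2$, or decide which primitives come from framed manifolds.

**Plan.** By sparseness we may assume $n+2=(p-1)m$. If $p\nmid m$, an Adams operation reduces the problem to characteristic $p$, where a degree estimate leaves one coefficient to compute (§4). If $p\mid m$, we use $GL_2$-equivariance to compare $m$ with $m+2$ (§§5–6).

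## 2. Cocycles

### Conventions

Let $A=BP_*$, with Hazewinkel generators, and let $\Gamma=BP_*BP=A[t_1,t_2,\dots]$ and $\mathfrak m=(p,v_1,v_2,\dots)$. The *weight* is the topological degree divided by $2(p-1)$. Thus $v_j$ and $t_j$ have weight $\delta_j=(p^j-1)/(p-1)$. Write $A_m$ for the weight $m$ part of $A$.

The term $C^q=\Gamma^{\otimes_Aq}$ of the cobar complex carries strictly isomorphic formal group laws $F_0,\dots,F_q$. The first differentials are $d=\eta_R-\eta_L$ and $du=u_{12}-u_{02}+u_{01}$. We use these standard facts from [Ra].

* **(F1)** $\eta_Rv_1=v_1+pt_1$, and $\eta_Rv_2\equiv v_2+v_1t_1^p-v_1^pt_1 \pmod p$. In general $\eta_Rv_j\equiv\sum_{l=1}^jv_lt_{j-l}^{p^l}$ modulo $(p)+\mathfrak m^2$.
* **(F2)** The invariants of $A/(p,v_1)$ are $\mathbb F_p[v_2]$.
* **(F3)** In weight $j>0$, $\operatorname{Ext}^1$ is generated by the integral cocycle $\bar\alpha_j=d(v_1^j)/(pj)$, which is $v_1^{j-1}t_1$ modulo $p$.
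* **(F4)** The strict automorphism group scheme of a height one law over $\mathbb F_p$ is the profinite group $1+p\mathbb Z_p$.

Choose a homogeneous $\omega_s\in\Gamma$ with $v_1\omega_s\equiv d(v_2^s)\pmod p$. Then $\beta_s=[d\omega_s/p]$.

### A $K$-theoretic test for vanishing

Let $K$ be the law over $\mathbb Z_{(p)}$ with $v_1=1$ and all other $v_j=0$. Its logarithm is $\sum T^{p^j}/p^j$. Specializing $F_0$ to $K$ gives
$$\rho:\Gamma\to V=\mathbb Z_{(p)}[t_1,t_2,\dots].$$
Regard $A$ as a subring of $V$ through $\rho\eta_R$, so that $A\otimes\mathbb Q=V\otimes\mathbb Q$. Write $F$ for the law over $A$. The *degree* of an element of $V$ or $V/p$ is its polynomial degree, with $\deg t_j=\delta_j$.

Put $\gamma=1+p$, and let $\sigma$ be the automorphism of $A\otimes\mathbb Q$ that multiplies weight $j$ by $\gamma^{(p-1)j}$.

**Lemma 1.**

(a) In $V/p$ we have $v_1=1$ and $v_{j+1}=t_j^p+(\text{lower degree})$. Hence $V\cap(A_m\otimes\mathbb Q)=A_m$.

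(b) $\sigma$ preserves $V$, and $(V/p)^\sigma=W:=\mathbb F_p[v_2,v_3,\dots]$.

(c) Let $u\in\Gamma\otimes\mathbb Q$ have weight $m$, with $du\in C^2$. If $\rho(u)\in V+\mathbb Q+A_m\otimes\mathbb Q$, then $[du]=0$ in $\operatorname{Ext}^2$.

Part (a) contains the Hattori–Stong theorem. Part (c) is the $BP$ form of the injectivity of Laures's $f$-invariant [La].

*Proof.* (a) The first assertion follows from (F1). It shows that distinct monomials of $A_m$ have distinct leading terms. So $A_m/p\to V/p$ is injective, which gives the second assertion.

(b) The coefficients of the strict isomorphism $\xi(T)=\exp_F\log_KT$ generate $V$, and $\sigma\xi(T)=\gamma^{-1}\xi([\gamma]_KT)$. So $\sigma$ preserves $V$, and modulo $p$ it acts by precomposition with $[\gamma]_K$.

The $W$-algebra $V/p$ represents strict isomorphisms $K\to F$, and it is free over $W$ by (a). It is therefore a torsor under $1+p\mathbb Z_p$, by (F4). This group is topologically generated by $\gamma$, so descent gives (b).

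(c) After subtracting from $u$ an element of $d(A_m\otimes\mathbb Q)$, we may assume $\rho(u)\in V+\mathbb Q$. Specialize $F_0$ to $K$ in $u_{12}=du+u_{02}-u_{01}$. The rational constants in the last two terms cancel, so $u_{12}\in V\otimes_A\Gamma$. Thus the coefficients of $u$, as a polynomial in the $t_j$, are homogeneous elements of $A\otimes\mathbb Q$ lying in $V$. By (a), $u\in\Gamma$. ∎

### Primitives and the transfer

The ring $R=BP_*(\mathbb{CP}^\infty\times\mathbb{CP}^\infty)\subset(A\otimes\mathbb Q)[x,y]$ is free over $A$ on the coefficients of $\exp(x\log_F\xi+y\log_F\eta)$. Its rational primitives are $\mathbb Q[x,y]$. For a power series $H(z,w)$ put
$$\langle f,H\rangle=\bigl(f(\partial_z,\partial_w)H\bigr)(0,0).$$
The coordinates of $f$ in the above basis are $\langle f,(\exp_Fz)^a(\exp_Fw)^b\rangle$.

Call a series over $C^q\otimes\mathbb Q$ *integral* if it lies in $C^q[[\exp_{F_0}z,\exp_{F_0}w]]$, and similarly over $V$. Any of the strictly isomorphic laws may be used in this definition. Linear substitutions in $z,w$ over $\mathbb Z_{(p)}$ preserve integrality. Pairing with an integral series is an $A$-linear map from $R$ to $C^q$, respectively $V$.

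Define $\theta_a(x)$ by $\exp(x\log_KT)=\sum\theta_a(x)T^a$. The Artin–Hasse series is $p$-integral, so $\theta_a(x)$ is $\binom xa$ plus a $\mathbb Z_{(p)}$-combination of lower binomials. Hence the $\theta_a(x)\theta_b(y)$ form a basis of the ring $\mathrm{Int}$ of integer-valued polynomials.

Put $Q=x^{2p-2}-x^{p-1}y^{p-1}+y^{2p-2}$. It takes the value $1$ on $\mathbb F_p^2\setminus0$.

**Lemma 2.** $P_n$ is the homogeneous degree $n$ part of $\mathrm{Int}$. If $n>0$ and $f\in P_n$, then $Qf\equiv v_1^2f \pmod{pR}$.

*Proof.* By Lemma 1(a), a homogeneous element of $R\otimes\mathbb Q$ lies in $R$ exactly when it lies in $V\otimes_AR$. Since $F\cong K$ over $V$, this module is $V\otimes\mathrm{Int}$. That proves the first claim. For the second, $(Qf-f)/p\in\mathrm{Int}$ and $(v_1^2-1)/p\in V$. ∎

For any law $F$ put $h_F(z)=1/\exp_Fz$ and $B_F=h_F-1/z$. Write $h_j,B_j$ for the series belonging to $F_j$, and $\mu_{jl}=h_l-h_j$. The series $\mu_{jl}$ are integral.

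Up to sign, $\mu_{01}$ represents the single transfer [Po, Lemma 4.2], and the double transfer is its product with itself. We fix the overall sign by
$$\tau(f)=[e(f)],\qquad e(f)=\langle f,\mu_{01}(z)\mu_{12}(w)\rangle .$$

Let $G=GL_2(\mathbb Z_{(p)})$ act on polynomials by $g*f=\det(g)\,f\circ g$.

**Lemma 3.** For each $g\in G$ there is a homogeneous integral series $\Xi_g$ over $\Gamma$ such that $e(g*f)-e(f)=d\langle f,\Xi_g\rangle$ for all $n$ and all $f\in P_n$.

*Proof.* Put $E=\mu_{01}(z)\mu_{12}(w)$. Since $\langle f\circ g,H\rangle=\langle f,H\circ g^{\mathsf T}\rangle$, it suffices to show that $\det(g)E\circ g-E$ is always $d$ of an integral series. The matrices with this property form a subgroup, so we check generators. Direct substitution gives the following cochains.

| $g(z,w)$ | cochain |
|---|---|
| $(az,w)$, with $a$ a unit | $(ah_0(az)-h_0(z))\,\mu_{01}(w)$ |
| $(w,z)$ | $\mu_{01}(z)\mu_{01}(w)$ |
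| $(z,w+z)$ | $h_0(z)\,(\mu_{01}(w+z)-\mu_{01}(w))$ |

The first is integral because the poles cancel. The third is integral because its second factor is divisible by $\exp_{F_0}z$. ∎

## 3. Primitives as functions modulo $p$

A function $\mathbb Z_{(p)}^l\to\mathbb F_p$ has *degree at most $j$* if it is the reduction of an integer-valued polynomial of degree at most $j$. Products of binomial coefficients in the variables form a basis for such functions.

Up to a unit scalar, each vector in $\mathbb Z_{(p)}^2\setminus p\mathbb Z_{(p)}^2$ lies in exactly one of $p+1$ *discs*, each with coordinate $Z\in\mathbb Z_{(p)}$. These are the finite discs $(a+pZ,1)$, for $0\le a<p$, and the infinite disc $(1,pZ)$.

For now let $n\ge0$ be arbitrary, and write
$$n=(p+1)i+r,\qquad 0\le r\le p.$$
Restriction to the discs embeds $P_n/p$ in the space of $\mathbb F_p$-valued functions on them. We regard these functions as homogeneous of degree $n$. Let $U_j$ be the space of those of degree at most $j$ in $Z$ on every disc. It has dimension $(p+1)(j+1)$.

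Let $S_l\subset\mathbb Z_{(p)}[x,y]$ be the forms of degree $l$, and put
$$L=x^py-xy^p,\qquad D_j=\frac1{p^jj!}\prod_{a=0}^{pj-1}(x-ay)\prod_{b=0}^{j-1}(y-pbx).$$
On each disc, exactly $j$ of the linear factors vanish modulo $p$, and they are $pZ,p(Z-1),\dots,p(Z-j+1)$. So $D_j\in P_{(p+1)j}$, and by Wilson's theorem
$$D_j\equiv(-1)^j\binom Zj\ \text{ on finite discs},\qquad D_j\equiv\binom Zj\ \text{ on the infinite disc}. \tag{2}$$
Also $p^jj!D_j\equiv L^j$ coefficientwise modulo $p$. Products of this kind appear in [JP].

For $j\le i$ set $P^{(j)}=\sum_{l\le j}D_lS_{n-(p+1)l}$. For $j<0$, both $P^{(j)}$ and $U_j$ are zero.

**Lemma 4.**

(a) $P_n=P^{(i)}$. Each $P^{(j)}$ is $G$-stable, and for $j<i$ its image in $P_n/p$ is $U_j$.

(b) If $r=0$, then $p^ii!f\in S_n$ and $p^ii!f\equiv\ell(f)L^i \pmod p$. Thus $\ell(D_i)=1$, $\ell(P^{(i-1)})=0$, and $\ell(f\circ g)=\det(g)^i\ell(f)$.

(c) For the action $*$, we have $(P_n/p)/U_{i-1}\cong(S_r/p)\otimes\det^{i+1}$.

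*Proof.* Forms of degree at least $p$ take arbitrary values modulo $p$ on the $p+1$ discs. Forms of degree at most $p$ are determined modulo $p$ by those values. By (2), the image of $P^{(j)}$ is therefore $U_j$ for $j<i$, and the image of $P^{(i)}$ has dimension $(p+1)i+r+1=n+1$. This is the rank of $P_n$, so $P_n=P^{(i)}$ by Nakayama's lemma.

Applying this in degree $(p+1)j$ gives $P^{(j)}=P_{(p+1)j}\cdot S_{n-(p+1)j}$, which is $G$-stable. Part (b) follows from (a) and the congruence $L\circ g\equiv\det(g)L$. Multiplication by $D_i$ then gives the isomorphism in (c). ∎

From now on $n+2=(p-1)m$. Since $n+p+1=(p-1)(m+1)$, the degrees singled out in the Theorem are those with
$$m=(p+1)s-1,\quad\text{equivalently}\quad r=0\text{ and } i=(p-1)s-1 .$$
Call these degrees *special*.

For $a,b\ge1$ let $f_{a,b}\in\mathbb F_p$ be the coefficient of $\theta_{a(p-1)-1}(x)\,\theta_{b(p-1)-1}(y)$ in $f$, reduced modulo $p$.

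**Lemma 5.** Let $f\in P_n$.

(a) If $f_{a,b}\ne0$, then $(p-1)(a+b-1)\le p(i+1)+1$.

(b) In a special degree, the $f_{a,b}$ with $a+b\ge ps+1$ vanish, except for
$$f_{pa,\,pb+1}=\ell(f),\qquad f_{pa+1,\,pb}=-\ell(f)\qquad(a,b\ge1,\ a+b=s).$$

*Proof.* Write $x=x_0+pX$ and $y=y_0+pY$ with $0\le x_0,y_0<p$. Fix $(x_0,y_0)\neq(0,0)$. The disc coordinate is $Z=(x/y-a)/p$ or $Z=y/(px)$. Expanding the denominator gives $Z=\sum_{l\ge0}p^lZ_l$, where $Z_l\in\mathbb Z_{(p)}[X,Y]$ has degree at most $l+1$. Modulo $p$, the linear part of $Z_0$ is $(y_0X-x_0Y)/y_0^2$ or $Y/x_0$, respectively.

We have $(1+T)^Z\equiv\prod_l(1+T^{p^l})^{Z_l}$ modulo $p$, and $p^l>l+1$ for $l\ge1$. Therefore
$$\binom Zj\equiv\binom{Z_0}j+(\text{degree}<j). \tag{3}$$
So $f$ modulo $p$ has degree at most $i$ in $(X,Y)$ on each residue class. On the class $(0,0)$ it is constant.

For $0\le\alpha<p$, Lucas's theorem gives an identity of functions of $x$:
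$$x_0^\alpha\binom Xj\equiv\alpha!\binom{x}{pj+\alpha}+(\text{lower degree}). \tag{4}$$
Hence $f$ modulo $p$ has degree at most $pi+2p-2$ in $(x,y)$. This proves (a).

In a special degree, (2) and (3) show that the part of degree $i$ in $(X,Y)$ is, on every residue class,
$$\ell(f)\sum_{j+j'=i}(-1)^j\,x_0^{j'}y_0^{j}\binom Xj\binom Y{j'} .$$
The remaining part has degree at most $pi+p-2$ in $(x,y)$.

Reduce the positive exponents of $x_0$ and $y_0$ to the range $1,\dots,p-1$. Since $i\equiv-1 \pmod{p-1}$, the reduced exponents sum to $p-2$ or $2p-3$. So $f$ modulo $p$ has degree at most
$$pi+2p-3=(ps+1)(p-1)-2 .$$
This degree arises exactly from
$$(j,j')=\bigl(a(p-1)-1,\ b(p-1)\bigr)\quad\text{and}\quad(j,j')=\bigl(a(p-1),\ b(p-1)-1\bigr),$$
with $a,b\ge1$ and $a+b=s$. By (4) and $(p-1)!(p-2)!\equiv-1$, their coefficients are $\ell(f)$ and $-\ell(f)$, respectively. Top-degree coefficients agree in the binomial and $\theta$ bases, so (b) follows. ∎

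## 4. Proof of the Theorem when $p\nmid m$

**Step 1: reduction to characteristic $p$.** This step is a variant of the Adams operation argument behind the chromatic factorization [BC, Im, Po].

We have $e(f)=du$, where $u=\langle f,B_0(z)\mu_{01}(w)\rangle\in\Gamma\otimes\mathbb Q$. Write $H\otimes H'$ for $H(z)H'(w)$, and set
$$(\psi H)(z)=\gamma H(\gamma z),\qquad \mu=B_F-B_K,\qquad \nu_F=(\psi-1)B_F,\qquad \nu_K=(\psi-1)B_K .$$
Since $\psi$ fixes $1/z$, we may replace $B$ by $h$ in these formulas. So $\mu,\psi\mu,\nu_F,\nu_K$ are integral over $V$, and
$$\Theta=\langle f,\ \nu_K\otimes\psi\mu-\mu\otimes\nu_F\rangle\in V .$$

Put $k=n+2$. Homogeneity of $f$ gives $\langle f,\psi H\otimes\psi H'\rangle=\gamma^k\langle f,H\otimes H'\rangle$. Hence
$$(\gamma^k-1)\langle f,B_K\otimes B_F\rangle=\langle f,\ \nu_K\otimes\psi B_F+B_K\otimes\nu_F\rangle .$$
Pairings involving only $K$ are rational numbers, and pairings involving only $F$ lie in $A_m\otimes\mathbb Q$. As $\rho(u)=\langle f,B_K\otimes\mu\rangle$, it follows that
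$$(\gamma^k-1)\rho(u)\equiv\Theta\pmod{\mathbb Q+A_m\otimes\mathbb Q}. \tag{5}$$
Here $\gamma^k-1\equiv-pm\pmod{p^2}$, so only $\bar\Theta=\Theta\bmod p$ will matter.

Acting on coefficients, $\sigma$ fixes $B_K$ and sends $B_F$ to $\psi B_F$. Thus $\sigma\mu=\psi\mu+\nu_K=\mu+\nu_F$ and $\sigma\nu_F=\psi\nu_F$. Substituting gives
$$\sigma\Theta-\Theta=-(\gamma^k-1)\langle f,\mu\otimes\nu_F\rangle\in pV .$$
By Lemma 1(b), $\bar\Theta\in\mathbb F_p[v_2,v_3,\dots]$.

**Step 2: the coefficients.** In the coordinate $T=\exp_Kz$, write
$$h_F=\sum_{a\ge0}H_aT^{a(p-1)-1},\qquad H_0=1 .$$
The terms with $a\ge1$ make up $\mu$. Each $H_a$ is the image under $\rho$ of an element of weight $a$, so $\deg H_a\le a$.

Let $c_a\in\mathbb F_p$ be the coefficient of $t_1^a$ in $H_a$. To compute it, take $F_0$ additive, $t_1=1$, and $t_j=0$ for $j>1$. This gives
$$\frac1\xi=\sum_a c_aT^{a(p-1)-1},\qquad T=\xi+\xi^p .$$
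Modulo $p$ we have $dT=d\xi$, so $c_a=\operatorname{Res}\,\xi^{-1}T^{-a(p-1)}d\xi=\binom{-a(p-1)}a$. Therefore
$$c_a=(-1)^a\binom{pa-1}{a},\qquad c_{pa}=c_a,\qquad \sum_{\substack{a+b=s\\ a,b\ge0}}c_ac_b=(s+1)c_s . \tag{6}$$
The second identity follows by applying Frobenius to $(1+T)^{-a(p-1)}$. The third follows from $\xi^{-2}=-\frac d{dT}\xi^{-1}$.

Modulo $p$, the operator $\psi$ is substitution of $[\gamma]_KT=T+_KT^p=T(1+T^{p-1}+\cdots)$. So modulo $p$ the coefficient of $T^{b(p-1)-1}$ is as follows:

* in $\nu_K$, a constant;
* in $\psi\mu$, an element of degree at most $b$;
* in $\nu_F$, the element $-bH_{b-1}$ plus terms of degree less than $b-1$.

Consequently the contribution of $f_{a,b}$ to $\bar\Theta$ has degree at most $a+b-1$. By Lemma 5(a),
$$(p-1)\deg\bar\Theta\le p(i+1)+1. \tag{7}$$

**Step 3: at most one monomial matters.** Let $\prod_{j\ge1} v_{j+1}^{e_j}$ be a monomial occurring in $\bar\Theta$, and put $N=\sum e_j\delta_j$. By Lemma 1(a) it has degree $pN$, and leading terms of distinct monomials cannot cancel. So (7) gives $(p-1)N\le i+1$.

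The weight of the monomial is
$$pN+\sum e_j\ \le\ (p+1)N\ \le\ \frac{(p+1)(i+1)}{p-1}\ \le\ \frac{n+p+1}{p-1}=m+1 .$$
Equality throughout forces the degree to be special and the monomial to be $v_2^s$.

Monomials of weight at most $m$ lie in the image of $A_m$, because $v_1=1$ in $V/p$. So in a non-special degree, $\Theta\in A_m+pV$. Then $\tau(f)=0$ by (5) and Lemma 1(c).

**Step 4: the remaining coefficient.** In a special degree, $\deg\bar\Theta\le ps$, and the coefficient of $v_2^s$ in $\bar\Theta$ equals the coefficient of $t_1^{ps}$. Only the $f_{a,b}$ with $a+b=ps+1$ can contribute to it.

The term $\nu_K\otimes\psi\mu$ would require $a=1$, which Lemma 5(b) excludes. The term $-\mu\otimes\nu_F$ contributes $\sum b\,f_{a,b}\,c_ac_{b-1}$. By Lemma 5(b) and (6), this is
$$\ell(f)\sum_{\substack{a+b=s\\a,b\ge1}}c_{pa}c_{pb}=(s-1)c_s\,\ell(f)=m\,c_s\,\ell(f)\quad\text{in }\mathbb F_p .$$
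Now (5) gives
$$\rho(u)\equiv-c_s\ell(f)\,v_2^s/p\pmod{V+\mathbb Q+A_m\otimes\mathbb Q}.$$
Also $\rho(\omega_s)\equiv v_2^s \pmod p$. Choose an integer lift of $c_s\ell(f)$ and apply Lemma 1(c) to $u+c_s\ell(f)\omega_s/p$. This yields $\tau(f)=-c_s\ell(f)\beta_s$. It is the stated formula, because $\binom{ps-1}s=(p-1)\binom{ps-1}{s-1}$. ∎

## 5. Coinvariants when $p\mid m$

For a $G$-module $M$, let $IM$ be the span of the elements $g*f-f$, and put $M_G=M/IM$. By Lemma 3, $\tau$ vanishes on $IP_n$.

**Proposition 6.** Suppose $p\mid m$. In a non-special degree, $IP_n=P_n$. In a special degree, $\ker\ell\subset IP_n$.

*Proof.* Note that if $r=0$, then $i\equiv n\equiv-2\pmod p$.

*Step 1: the modules $U_j$ for $j<i$.* Let $G_1$ be the kernel of $SL_2(\mathbb Z)\to SL_2(\mathbb F_p)$. It preserves each disc. The translation $Z\mapsto Z+1$ is induced on the finite discs by $(x+py,y)$, and on the infinite disc by $(x,y+px)$. Taking differences of functions supported on one disc gives
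$$U_{j-1}\subset\sum_{g\in G_1}(g-1)U_j . \tag{8}$$

Since $G$ permutes the discs transitively, $(U_j)_G$ is generated by the function $\binom Zj$ supported on any one disc. On the infinite disc, $\operatorname{diag}(1,a)$ multiplies this function by $a^{j+1}$ modulo $U_{j-1}$. Therefore
$$(U_j)_G=0\quad\text{unless } j\equiv-1\pmod{p-1}. \tag{9}$$

*Step 2: $U_{i-1}$ maps to zero in $(P_n/p)_G$.* By (9) we may assume that $i>0$ and $(p-1)\mid i$. Take $\phi=y^rD_i$ and $g(x,y)=(x+y,y)$. By (2) and Lucas's theorem, $\phi(x,1)\equiv\binom x{pi}$. So on the finite discs $g*\phi-\phi\equiv\binom x{pi-1}$. This is $\binom Z{i-1}$ on the disc $a=p-1$ and zero on the other finite discs.

By Step 1, it now suffices to show that $g*\phi-\phi$ has degree at most $i-2$ on the infinite disc. If $r>0$, it vanishes there.

If $r=0$, then $0\equiv2i\equiv n\equiv-2\pmod{p-1}$. So $p=3$ and $i\equiv1\pmod 3$. On the infinite disc $g$ acts by $Z\mapsto Z'=Z/(1+3Z)$, and Lucas's theorem gives
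$$\binom{Z'}i-\binom Zi\equiv Z\left(\binom{Z'}{i-1}-\binom Z{i-1}\right).$$
The bracket has degree at most $i-2$, by the argument for (3). Multiplication by $Z$ preserves this bound, because $Z\binom Z{i-2}=(i-1)\binom Z{i-1}+(i-2)\binom Z{i-2}$ and $3\mid i-1$.

*Step 3: non-special degrees.* By Step 2 and Lemma 4(c),
$$(P_n/p)_G=\bigl((S_r/p)\otimes{\det}^{i+1}\bigr)_G .$$
The integer $r$ is even, so $r\le p-1$ and $S_r/p$ is irreducible. These coinvariants therefore vanish unless $r=0$ and $(p-1)\mid i+1$. Nakayama's lemma gives the first assertion.

*Step 4: special degrees.* Here $p\nmid i$. By definition $piD_i=L'D_{i-1}$, where $L'\in S_{p+1}$ and $L'\equiv L \pmod p$. So $M:=\ker\ell$ equals $P^{(i-1)}$. Since $M/pP_n=U_{i-1}$, (9) gives
$$M=IM+pP_n=IM+pM+\mathbb Z_{(p)}\,pD_i . \tag{10}$$

We claim that $P^{(i-2)}\subset IM+pM$. Given $f\in P^{(i-2)}$, use (8) to write
$$f-\sum_\alpha(g_\alpha*f_\alpha-f_\alpha)=pf',\qquad g_\alpha\in G_1,\quad f_\alpha\in M,\quad f'\in P_n .$$
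Multiply by $p^{i-1}(i-1)!$. This sends $f$ into $pS_n$ and each $f_\alpha$ into $S_n$. Since $G_1$ acts trivially on $S_n/p$, we get $p^i(i-1)!f'\in pS_n$. So $\ell(f')=0$, which proves the claim.

Finally take $g(x,y)=(x,y+x)$ and $q=x^{p-1}y^2-y^{p+1}$. Then $q\circ g-q\equiv L\pmod p$. By Lemma 4(b), applied to $D_{i-1}$,
$$g*(qD_{i-1})-qD_{i-1}\equiv L'D_{i-1}=piD_i\pmod{pM+P^{(i-2)}} .$$
Hence $pD_i\in IM+pM$. By (10) and Nakayama's lemma, $M=IM$. ∎

## 6. Proof of the Theorem when $p\mid m$

Proposition 6 settles the non-special degrees. It remains to treat $m=(p+1)s-1$ with $s\equiv1\pmod p$.

**Lemma 7.** If $s\equiv1\pmod p$ and $s>1$, then $P_n\subset(p,v_1)R$.

*Proof.* Work in the torsion-free ring $R'=R/v_1$, where $\log_F\xi=\xi+(v_2/p)\xi^{p^2}+\cdots$. The coefficients of $\xi^p$ and $\xi^{p^2}$ in $\exp(x\log_F\xi)$ are $x^p/p!$ and $x^{p^2}/(p^2)!+v_2x/p$. Since $(p^2)!/p^{p+1}\equiv1\pmod p$, we get
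$$x':=x^p/p\in R',\qquad x'^{\,p}\equiv-v_2x\pmod{pR'},$$
and likewise for $y$. In particular $(x,y)^{2p-1}\subset pR'$.

Put $\lambda_1=x'y$, $\lambda_2=xy'$ and $\Lambda_0=L/p=\lambda_1-\lambda_2$. Modulo $pR'$ we have $\lambda_1^p/p\equiv-v_2\lambda_2$ and $\lambda_2^p/p\equiv-v_2\lambda_1$. Hence
$$\Lambda_0^p/p\equiv v_2\Lambda_0\pmod{pR'+(\lambda_1,\lambda_2)^p}.$$

Let $J=(p,\Lambda_0)+(\lambda_1,\lambda_2)^p$. The elements $\zeta\in J$ with $\zeta^p\in pJ$ form an ideal, by the binomial theorem. This ideal contains the given generators of $J$, so it equals $J$. Moreover
$$J^p\subset(p,\Lambda_0^p)+(\lambda_1,\lambda_2)^{2p-1}\subset pR' .$$

Define $\Lambda_j\in P_{(p+1)p^j}$ recursively by
$$\Lambda_{j+1}=\bigl(\Lambda_j^p-Q^{(p+1)p^j/2}\Lambda_j\bigr)/p .$$
These are integer-valued by Fermat's little theorem. The power of $Q$ has degree at least $2p-1$, so it lies in $pR'$. By induction every $\Lambda_j$ lies in $J$.

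For $l=\sum l_jp^j$ in base $p$, put $\Lambda^{[l]}=\prod\Lambda_j^{l_j}$. Induction gives $p^{\delta_{j+1}}\Lambda_j\equiv L^{p^j}$ coefficientwise modulo $p$. By Legendre's formula, $\sum l_j\delta_{j+1}$ is the $p$-adic valuation of $p^l\,l!$. So $\ell(\Lambda^{[l]})\neq0$, and Lemma 4 gives
$$P_n=\sum_{l\le i}\Lambda^{[l]}S_{(p+1)(i-l)} .$$

The last digit of $i$ is $p-2$, and $i>p-2$. Its digit sum is congruent to $-1$ modulo $p-1$, so it is at least $2p-3\ge p$. The digit sum of $i-1$ is then at least $p-1$. Thus:

* $\Lambda^{[i]}\in J^p$;
* $\Lambda^{[i-1]}S_{p+1}\subset pR'+(x,y)^{2p}$, because $J\subset(p,x,y)$;
* $S_{(p+1)(i-l)}\subset(x,y)^{2p}$ for $l\le i-2$.

All of these lie in $pR'$. ∎

**The transfer is a multiple of $\beta_s$.** Let $f\in P_n$. By Proposition 6 we can write $pf=\sum(g_\alpha*f_\alpha-f_\alpha)$ with $f_\alpha\in P_n$. The polynomials $Qf_\alpha$ and $f_\alpha$ define the same function modulo $p$. Therefore
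$$\sum\bigl(g_\alpha*(Qf_\alpha)-Qf_\alpha\bigr)=pf'\quad\text{for some } f'\in P_{n+2(p-1)} .$$
Put $u=\sum\langle f_\alpha,\Xi_{g_\alpha}\rangle$ and $u'=\sum\langle Qf_\alpha,\Xi_{g_\alpha}\rangle$. Both lie in $\Gamma$, and Lemmas 2 and 3 give
$$du=p\,e(f),\qquad du'=p\,e(f'),\qquad u'\equiv v_1^2u\pmod p .$$

The weight $m+2$ is prime to $p$ and is not special, so $\tau(f')=0$ by §4. Hence $u'$ is congruent modulo $p$ to an integral cocycle. By (F3), we can subtract a multiple of $\bar\alpha_m$ from $u$ to obtain $u_0$ with
$$du_0=p\,e(f),\qquad v_1^2u_0\equiv d\zeta\pmod p,\qquad \zeta\in A_{(p+1)s+1}.$$

The element $\zeta$ is invariant modulo $(p,v_1)$, so (F2) forces $\zeta\equiv v_1\zeta'\pmod p$. Then $v_1u_0\equiv d\zeta'$. Applying (F2) again gives $\zeta'\equiv\kappa v_2^s+v_1\zeta''$ for some $\kappa\in\mathbb F_p$. Thus
$$u_0\equiv\kappa\,\omega_s+d\zeta''\pmod p,\qquad\text{and so}\qquad \tau(f)=\kappa\beta_s . \tag{11}$$

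**The case $s>1$.** By Lemma 7 and (F3), $u_0\in(p,v_1)\Gamma$. By (F1), $\omega_s\equiv sv_2^{s-1}t_1^p$ modulo $(p,v_1)$.

Let $H$ be the height two Honda law over $\mathbb F_p$, and let $\Gamma\to\mathbb F_p$ classify its strict automorphism $\xi+_H\xi^p$. This homomorphism kills $v_1$ and $d\zeta''$, and it sends $v_2$ and $t_1$ to units. Applying it to (11) gives $\kappa s=0$, so $\kappa=0$.

This agrees with the Theorem. The last digit of $s-1>0$ is zero, so the product (1) vanishes.

**The case $s=1$.** We must show $\kappa=-\ell(f)$. By Proposition 6 it suffices to take $f=(L/p)^{p-2}/(p-2)!$, for which $\ell(f)=1$.

Reduce the cobar complex modulo $\mathfrak m$. In weight $m=p$, the 1-cochains are spanned by $t_1^p$, which is a cocycle. So there are no nonzero 2-coboundaries, and we may compare coefficients of $t_1\otimes t_1^{p-1}$.

Choose $\omega_1=t_1^p-\bar\alpha_p$. The coefficient in $d\omega_1/p$ is then $-1$.

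Modulo $\mathfrak m$ the law $F_0$ is additive. Put $t=t_1\otimes1$ and $t'=1\otimes t_1$. Ignoring the $t_j$ with $j>1$, Step 2 of §4 gives
$$\mu_{01}(z)=\sum_{a\ge1}c_at^az^{a(p-1)-1},\qquad \mu_{12}(w)=\sum_{b\ge1}c_b\bigl((t+t')^b-t^b\bigr)w^{b(p-1)-1}.$$
By (6), $c_1=c_{p-1}=1$. So the coefficient in $e(f)$ is
$$\langle f,z^{p-2}w^{p(p-2)}\rangle=-\frac{(p(p-2))!}{p^{p-2}}\equiv(p-2)!\equiv1\pmod p .$$
Hence $\kappa=-1$. This completes the proof of the Theorem. ∎
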